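\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}

\title{Maximal and quadratic Hardy spaces on Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Fefferman-Stein equivalence of a non-tangential maximal function and a conical square function for the Ornstein-Uhlenbeck semigroup in infinite dimension, in $L^p$ for every $0<p<2$. It involves an arbitrarily small change of aperture, which cannot be avoided. The proof replaces doubling by local hypercontractivity, and applies, with the same constants, to all complete weighted manifolds of non-negative Bakry-\'Emery curvature. We deduce an area theorem of Calder\'on-Stein type on Wiener space, and extend Meyer's inequalities for Riesz transforms to $0<p\le1$. For $p=1$, we also obtain dimension-free results for the classical maximal function over pointwise cones.
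\end{abstract}

\section{Introduction}

The real variable theory of Hardy spaces starts from a theorem of Fefferman and Stein \cite{fs}: for every $p>0$, a suitably normalised harmonic function has its non-tangential maximal function in $L^p$ exactly when it has its area integral in $L^p$. Versions of this result are known for many other operators, see for instance \cite{amr,hm}. They rest on doubling and on off-diagonal decay, so their constants depend on the dimension. The Littlewood-Paley theory of Stein \cite{st} and Meyer \cite{me1,me2}, on which Malliavin calculus is built, is free of dimension, but is confined to $p>1$. This paper develops a theory that is free of dimension and reaches every $p>0$.

Our model is the standard Gaussian measure $\gamma$ on $\R^n$, $1\le n\le\infty$, with the Ornstein-Uhlenbeck semigroup $P_s=e^{sL}$, $L=\Delta-x\cdot\nabla$. The case $n=\infty$ is Wiener space, and $\nabla$ is then the Malliavin derivative. For finite $n$, Mauceri and Meda \cite{mm} built an atomic space $H^1$ on the fact that $\gamma$ is doubling on admissible balls, whose radius is at most $\min(1,1/|x|)$. Riesz transforms need not be bounded from this space to $L^1$ \cite{mms}. With applications to stochastic analysis in view, Maas, van Neerven and Portal \cite{mnp}, and then Portal \cite{po}, compared the $L^1$ norms of a maximal function and a square function over cones truncated at the admissible height. See \cite{br,fsu} for later work. None of this makes sense on Wiener space, where $|x|=\infty$ almost surely and Cameron-Martin balls are null sets.

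Less is known without dependence on the dimension. Mei \cite{mei1,mei2} proposed using the semigroup in place of averages over balls, and proved an $H^1$-BMO duality under assumptions which, as he notes, exclude the Ornstein-Uhlenbeck semigroup. Dimension-free weak type $(1,1)$ bounds for Riesz transforms were found recently, in \cite{oss} for the Lebesgue measure and in \cite{gm} for $\gamma$. We know of no previous dimension-free form of the Fefferman-Stein theorem.

We adopt Mei's point of view. A \emph{solution} is a family $u=(u_s)_{s>0}$ in $L^2(\gamma;\mathcal H)$, where $\mathcal H$ is a real separable Hilbert space, such that $u_{s+t}=P_tu_s$. We write $u_\infty$ for its limit as $s\to\infty$, which is its mean. A function $f\in L^2$ is identified with the solution $P_sf$, and distributions in negative Sobolev spaces give further examples. For an aperture $a>0$, set
\[
N_au:=\sup_{s>0}\big(P_{as}|u_s|^2\big)^{\frac12},\qquad
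S_au:=\Big(\int_0^\infty P_{as}|\nabla u_s|^2\,ds\Big)^{\frac12}.
\]
Here $P_{as}$ plays the part of the average over a ball of radius $\sqrt{as}$. Thus $N_a$ is an averaged non-tangential maximal function in the spirit of \cite{kp}, and $S_a$ is a conical square function of a type that goes back to \cite{me1}; $S_1$ is the one used in \cite{mei2}. Let $h^p_{\max,a}(\gamma)$ and $h^p_{\mathrm{quad},a}(\gamma)$ be the completions of $L^2(\gamma)$ for the families of quasi-norms $\|N_cf\|_p$ and $\|S_cf\|_p+|\int f\,d\gamma|$, $0<c<a$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0<a<b$ and $0<p<2$. There is a constant $C$, depending only on $a,b,p$, such that for all $1\le n\le\infty$ and all solutions $u$,
\[
\|S_au\|_p+|u_\infty|\le C\|N_bu\|_p,\qquad \|N_au\|_p\le C\big(\|S_bu\|_p+|u_\infty|\big).
\]
In particular $h^p_{\max,a}(\gamma)=h^p_{\mathrm{quad},a}(\gamma)$ for all $a>0$.
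\end{theorem}

The theorem holds in fact for a large class of diffusions, with no assumption on volume growth (Theorem \ref{thm:general}). The change of aperture is needed: the first inequality fails for $a=b$ when $p<p_a:=1+\frac a{1+a}$, already for $n=1$. For $p_a<p<2$, the two spaces are $L^p$ (Proposition \ref{prop:sharp}).

The estimates behind Theorem \ref{thm:main} are local, and give the counterpart on Wiener space of the area theorem of Calder\'on \cite{ca} and Stein \cite{st61}. Let $\mathcal C_a(u)$ be the set of points $x$ for which there is $\ell\in\mathcal H$ with $P_{as}(|u_s-\ell|^2)(x)\to0$ as $s\to0$. If $n=\infty$, the limit is taken along the rationals.

\begin{theorem}\label{thm:local}
Let $0<a<b$, $1\le n\le\infty$, and let $u$ be a solution. Up to null sets,
\[
\{N_bu<\infty\}\subset\{S_au<\infty\},\qquad \{S_bu<\infty\}\subset\mathcal C_a(u)\subset\{N_au<\infty\}.
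\]
\end{theorem}

For $p=1$, we can also keep the pointwise cones of \cite{po}, provided they are not truncated. For $n<\infty$, real $f\in L^2(\gamma)$, and $I_j:=[2^j,2^{j+1})$, set
\begin{align*}
T_a^*f(x)&:=\sup\{|P_sf(y)|\;;\;s>0,\ |y-x|<a\sqrt s\},\\
G_af(x)&:=\Big(\sum_{j\in\Z}\sup\{s|\nabla P_sf(y)|^2\;;\;s\in I_j,\ |y-x|<a\sqrt s\}\Big)^{\frac12}.
\end{align*}

\begin{theorem}\label{thm:cones}
Let $0<a<b$. With a constant $C$ depending only on $a$ and $b$,
\[
\|G_af\|_1\le C\|T_b^*f\|_1,\qquad \|T_a^*f\|_1\le C\Big(\|G_af\|_1+\Big|\int f\,d\gamma\Big|\Big).
\]
\end{theorem}

Finally, Meyer's inequalities \cite{me2} for the Riesz transforms $R_k=\nabla^k(-L)^{-k/2}$ persist for $p\le1$. Tensors carry the Hilbert-Schmidt norm, and $R_k$ vanishes on constants.

\begin{theorem}\label{thm:riesz}
Let $0<a<b$, $0<p<2$ and $k\ge1$. With a constant $C$ depending only on these parameters,
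\begin{enumerate}[(i)]
\item $\|N_aR_ku\|_p\le C\|N_bu\|_p$ for every solution $u$,
\item $\|N_a(u-u_\infty)\|_p\le C\|N_bR_1u\|_p$ for every solution $u$,
\item $\|R_kf\|_1\le C\|T_b^*f\|_1$ for every real $f\in L^2(\gamma)$, when $n<\infty$.
\end{enumerate}
\end{theorem}

Part (iii) replaces \cite[Theorem 6.1]{po}, which is stated for truncated cones and does not hold in that form (Remark \ref{rem:portal}). No result of \cite{po} is used below. We do not address atomic decompositions, duality or interpolation.

The proof of Theorem \ref{thm:main} follows the good set strategy of \cite{fs}, with the semigroup extension of an indicator as cut-off, as in \cite{mer}. The difficulty is that a bound on $N_bu$ on a good set gives no pointwise bound on $u$ above that set. We therefore apply the cut-off not to $u$ but to its average $P_{as}|u_s|^2$, and let the cut-off evolve at a very slow speed $\eps$. Local hypercontractivity then yields reverse H\"older inequalities which control the error terms, at a cost $O(\eps)$ in aperture.

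Section 2 introduces the general setting and reduces Theorem \ref{thm:main} to two estimates on good sets. Section 3 contains the required semigroup inequalities, and Section 4 the two estimates. Section 5 deals with boundary values and with the role of the aperture. Section 6 treats pointwise cones, and Section 7 Riesz transforms.

\section{Preliminaries}

Up to the end of Section 4, $(X,\mu)$ is a $\sigma$-finite measure space and $P_t=e^{tL}$ is a strongly continuous symmetric Markov semigroup with $P_t1=1$. We assume that its Dirichlet form is $\int|\nabla f|^2d\mu$, where the carr\'e du champ, written $\nabla f\cdot\nabla g$, obeys the chain rule. We make two further assumptions.
\begin{enumerate}
\item[(G)] $|\nabla P_tf|\le P_t|\nabla f|$ for $f$ in the form domain.
\item[(H)] If $g\ge0$, $1<p\le q<\infty$ and $(q-1)r\le(p-1)(r+t)$, then
\[
\big(P_r(P_tg)^q\big)^{1/q}\le\big(P_{r+t}g^p\big)^{1/p}.
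\]
\end{enumerate}
By Minkowski's inequality, (G) extends to $\mathcal H$-valued functions. Both assumptions hold for $L=\Delta-\nabla V\cdot\nabla$ and $d\mu=e^{-V}d\mathrm{vol}$ on a complete manifold with $\mathrm{Ric}+\nabla^2V\ge0$; see \cite[Chapter 3]{bgl} for (G) and \cite[Section 3]{bbg} for (H).

They also hold for $\gamma$, for all $n\le\infty$. Write $\sigma_t:=(1-e^{-2t})^{1/2}$ and $g_{t,x}(z):=g(e^{-t}x+\sigma_tz)$. Mehler's formula reads $P_tg(x)=\int g_{t,x}\,d\gamma$. It gives $\nabla P_t=e^{-t}P_t\nabla$, hence (G), and
\[
(P_tg)_{r,x}=P_\theta(g_{r+t,x}),\qquad e^{-2\theta}=\frac{e^{2r}-1}{e^{2(r+t)}-1}\le\frac r{r+t}.
\]
So (H) follows from Nelson's theorem \cite{ne}, which states that $\|P_\theta g\|_q\le\|g\|_p$ for $1<p\le q$ and $e^{-2\theta}\le\frac{p-1}{q-1}$. In the Gaussian case we shall also use Borell's reverse inequality \cite{bo2}: for $g\ge0$ and non-zero exponents $r<q<1$,
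\begin{equation}\label{eq:borell}
\|P_\theta g\|_r\ge\|g\|_q\quad\text{if}\quad e^{-2\theta}\le\tfrac{1-q}{1-r}.
\end{equation}

Solutions, $N_a$ and $S_a$ are defined on $X$ as in the introduction, with $u_\infty$ the $L^2$ limit of $u_s$. Suprema over time are lattice suprema, and can be taken over the rationals. Stein's maximal theorem \cite{st} states that $P^*g:=\sup_tP_t|g|$ is bounded on $L^q$, $q>1$, with a constant depending only on $q$. Constants implied by $\lesssim$ depend only on the fixed parameters $a,b,p,k$, and never on $X$, $n$ or $u$. For a measurable set $G$ and $0<\eta<1$, put
\[
G_\eta:=\{\inf_{t>0}P_t1_G\ge\eta\}.
\]

\begin{lemma}\label{lem:basic}
Let $u$ be a solution and $f\in L^2$.
\begin{enumerate}[(i)]
\item For fixed $T$, both $P_{T-\sigma}|u_\sigma|^2$ and $P_{T-\sigma}|\nabla u_\sigma|^2$ are non-increasing in $\sigma\in(0,T]$. In particular $P_r|u_s|^2\le(N_au)^2$ for $0\le r\le as$.
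\item $|f|\le N_af\le(P^*|f|^{p_a})^{1/p_a}$. In particular $N_a$ is bounded on $L^2$.
\item $\mu(X\setminus G_{1/2})\lesssim\mu(X\setminus G)$.
\item If $\rho>1$ and $t\ge(2\rho-1)r>0$, then $(P_r1_{G_\eta})^{1/\rho}\le\eta^{-2}P_t1_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Jensen's inequality and (G) give the monotonicity in (i). For the last claim of (i), take $T=r+s$ and $\sigma=T/(1+a)\le s$. The lower bound in (ii) follows from (i) with $r=0$, and the upper bound is (H) with $q=2$ and $p=p_a$. For (iii), note that $X\setminus G_{1/2}=\{P^*1_{X\setminus G}>1/2\}$. For (iv), use $1_{G_\eta}\le(\eta^{-1}P_{t-r}1_G)^{2\rho}$ and (H) with $p=2$, $q=2\rho$.
\end{proof}

Here is the general form of our main result.

\begin{theorem}\label{thm:general}
Let $0<a<b$, and let $u$ be a solution. Let $(F,H)=(S_au,N_bu)$, or let $(F,H)=(N_au,S_bu)$ and assume $u_\infty=0$. Then, for all $\lambda>0$,
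\begin{equation}\label{eq:distr}
\mu(F>\lambda)\lesssim\mu(H>\lambda)+\lambda^{-2}\int_{\{H\le\lambda\}}H^2\,d\mu .
\end{equation}
Consequently $\|F\|_p\lesssim\|H\|_p$ for $0<p<2$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:main}]
Let $G=\{H\le\lambda\}$. We may assume that $\mu(X\setminus G)<\infty$. By Lemma \ref{lem:basic}(iii), it suffices to estimate $\mu(G_{1/2}\cap\{F>\lambda\})$. In the first case this is done by Proposition \ref{prop:S} and Chebyshev's inequality, and in the second by Proposition \ref{prop:N}. Integrating \eqref{eq:distr} against $p\lambda^{p-1}d\lambda$ gives the $L^p$ bound. Theorem \ref{thm:main} follows, since $|u_\infty|\le N_bu$ and $N_au\le N_a(u-u_\infty)+|u_\infty|$.
\end{proof}

\section{Semigroup estimates}

We call $u$ \emph{bounded on} $(\delta,\infty)$ if $u_s=P_{s-\delta}g$ there, for a bounded $g\in L^2$ with values in a finite dimensional subspace of $\mathcal H$. Any solution can be approximated by such solutions, by approximating $u_\delta$ in $L^2$. The functions $|u_s|^2$ and $|\nabla u_s|^2$ then converge in $L^1$, uniformly on compact subintervals of $(\delta,\infty)$.

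\begin{lemma}\label{lem:chain}
Let $u$ be bounded on $(\delta,\infty)$, let $r,a\ge0$ with $r+a>0$, and put $Q_s=P_{r+as}|u_s|^2$ and $\Sigma_s=P_{r+as}|\nabla u_s|^2$. Then
\begin{equation}\label{eq:gradQ}
|\nabla Q|\le2\sqrt{Q\Sigma}.
\end{equation}
Let $w$ be a bounded scalar solution of $\partial_sw=\beta Lw$, of class $C^1$ in $L^2$, on a subinterval of $(\delta,\infty)$. For $C^2$ functions $\varphi,\psi$ vanishing at $0$,
\begin{align*}
-\frac d{ds}\int\varphi(Q)\psi(w)\,d\mu=\int\Big(&2\varphi'\psi\,\Sigma+(1+a)\varphi''\psi\,|\nabla Q|^2\\
&+(1+a+\beta)\varphi'\psi'\,\nabla Q\cdot\nabla w+\beta\varphi\psi''|\nabla w|^2\Big)d\mu .
\end{align*}
If $\varphi$ is the identity, the condition $\psi(0)=0$ can be dropped.
\end{lemma}

\begin{proof}
By (G), $|\nabla Q|\le2P_{r+as}(|u||\nabla u|)$, and Cauchy-Schwarz gives \eqref{eq:gradQ}. Testing $\partial_s|u|^2=2\langle u,Lu\rangle$ against $P_{r+as}g$, with $g\in L^2\cap L^\infty$, shows that
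\[
\partial_sQ=(1+a)LQ-2\Sigma\quad\text{in }L^2 .
\]
We differentiate the integral, integrate the two terms containing $L$ by parts, and use the chain rule. For $\varphi$ the identity and $\psi=1$, the formula is the energy identity $\frac d{ds}\|u_s\|_2^2=-2\|\nabla u_s\|_2^2$.
\end{proof}

From now on $\phi(q):=\sqrt{1+q}-1$. By \eqref{eq:gradQ},
\begin{equation}\label{eq:phi}
2\phi'\le1,\qquad \phi'(Q)|\nabla Q|\le\sqrt\Sigma,\qquad -2\phi'(Q)\Sigma\le\phi''(Q)|\nabla Q|^2\le0 .
\end{equation}

\begin{lemma}\label{lem:mink}
For $f\in L^2(\mu;\mathcal H)$ and $r,t>0$, we have $\phi(P_r|P_tf|^2)\le P_t\,\phi(P_r|f|^2)$.
\end{lemma}

\begin{proof}
By density, we may take $f$ bounded with finite dimensional range. Apply Lemma \ref{lem:chain} on $(0,t)$ with $u_s=P_sf$, $a=0$, $\varphi=\phi$, $\psi$ the identity, and $w_s=P_{t-s}g$, where $0\le g\in L^2\cap L^\infty$. Then $\beta=-1$, so the mixed term vanishes. By \eqref{eq:phi}, $\int\phi(Q_s)P_{t-s}g\,d\mu$ is non-increasing. Now compare $s=0$ with $s=t$.
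\end{proof}

The next lemma will be used to linearise suprema.

\begin{lemma}\label{lem:h}
Let $\eps>0$ and $s_1,\dots,s_J>0$. Let $E_1,\dots,E_J$ be disjoint sets whose union $E$ has finite measure, and put $h_s=\sum_{s_i\le s}P_{\eps s}1_{E_i}$. Then $0\le h_s\le P_{\eps s}1_E\le1$ and, with $0/0=0$,
\[
\int_0^\infty\!\!\int\frac{|\nabla h_s|^2}{\sqrt{h_s}}\,d\mu\,ds\le\frac2\eps\,\mu(E).
\]
\end{lemma}

\begin{proof}
Define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(t)=(t+\kappa)^{-1/2}$, where $\kappa>0$. Then $0\le\psi'\le2$ on $[0,1]$. The non-negative function $s\mapsto\int\psi(h_s)d\mu$ vanishes for small $s$. Its jumps add up to at most $2\mu(E)$, and between jumps its derivative is $-\eps\int\psi''(h_s)|\nabla h_s|^2d\mu$. Integrate, and let $\kappa\to0$.
\end{proof}

The following reverse H\"older inequalities are our substitute for doubling.

\begin{lemma}\label{lem:rh}
Let $0<a<b$ and $\eps=\frac{b-a}{9(1+b)}$. For a solution $u$, $g\in L^2$, and $s,t>0$,
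\[
\big(P_{\eps s}(P_{as}|u_s|^2)^5\big)^{\frac15}\le(N_bu)^2,\qquad
\big(P_t|\nabla P_tg|^{\frac52}\big)^{\frac45}\le P_{3t/2}|\nabla P_{t/2}g|^2 .
\]
\end{lemma}

\begin{proof}
Let $\rho=1+\frac{4\eps}{a+\eps}$. By (H), the first left hand side is at most $(P_{(a+\eps)s}|u_s|^{2\rho})^{1/\rho}$. Put $\sigma=\frac{1+a+\eps}{1+b}s\le s$. Then $|u_s|\le P_{s-\sigma}|u_\sigma|$, $(a+\eps)s+s-\sigma=b\sigma$, and
\[
(2\rho-1)(a+\eps)s=(a+9\eps)s=\frac{b(1+a)}{1+b}\,s\le b\sigma .
\]
A second use of (H) gives the bound $P_{b\sigma}|u_\sigma|^2\le(N_bu)^2$. The second inequality follows from $|\nabla P_tg|\le P_{t/2}|\nabla P_{t/2}g|$ and (H) with $p=2$, $q=5/2$.
\end{proof}

\section{Estimates on good sets}

\begin{proposition}\label{prop:S}
Let $0<a<b$, $\lambda>0$, $G=\{N_bu\le\lambda\}$, and assume that $O=X\setminus G$ has finite measure. Then, for $0<\eta<1$,
\[
\eta^3\int_{G_\eta}(S_au)^2d\mu\lesssim\int_G(N_bu)^2d\mu+\lambda^2\mu(O).
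\]
\end{proposition}

\begin{proof}
Take $\eps$ as in Lemma \ref{lem:rh}, and put
\[
c=1+a+\eps,\quad Q_s=P_{as}|u_s|^2,\quad\Sigma_s=P_{as}|\nabla u_s|^2,\quad\omega_s=P_{\eps s}1_G=1-P_{\eps s}1_O .
\]
We first show that, for $0<\delta<\tau$,
\begin{equation}\label{eq:cacc}
\int_\delta^\tau\!\!\int\Sigma\,\omega^3\,d\mu\,ds\le\int Q_\delta\,\omega_\delta^3\,d\mu+9c^2\int_\delta^\tau\!\!\int Q\,\omega|\nabla\omega|^2\,d\mu\,ds .
\end{equation}
By (G), $2t|\nabla P_tg|^2\le2\int_0^tP_{t-r}|\nabla P_rg|^2dr\le P_tg^2$. So $|\nabla\omega_s|$ is bounded for $s\ge\delta$, and by approximation we may assume, in proving \eqref{eq:cacc}, that $u$ is bounded on $(\delta/2,\infty)$. Apply Lemma \ref{lem:chain} with $\varphi$ the identity, $w_s=P_{\eps s}1_O$ and $\psi(w)=(1-w)^3$. The term in $\psi''$ has a favourable sign, so \eqref{eq:gradQ} gives
\begin{align*}
\frac d{ds}\int Q\omega^3\,d\mu&\le\int\big(-2\Sigma\omega^3+6c\,\omega^2\sqrt{Q\Sigma}\,|\nabla\omega|\big)d\mu\\
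&\le\int\big(-\Sigma\omega^3+9c^2Q\omega|\nabla\omega|^2\big)d\mu .
\end{align*}
This proves \eqref{eq:cacc}.

By symmetry and Lemma \ref{lem:basic}(i),
\[
\int Q_\delta\omega_\delta^3\,d\mu\le\int Q_\delta\omega_\delta\,d\mu=\int_GP_{(a+\eps)\delta}|u_\delta|^2d\mu\le\int_G(N_bu)^2d\mu .
\]
For the last term of \eqref{eq:cacc}, we use symmetry, H\"older's inequality for $P_{\eps s}$, and Lemma \ref{lem:rh}:
\begin{align*}
\int Q_s\omega_s|\nabla\omega_s|^2d\mu&=\int_GP_{\eps s}\big(Q_s|\nabla\omega_s|^2\big)d\mu\\
&\le\int_G(P_{\eps s}Q_s^5)^{\frac15}\big(P_{\eps s}|\nabla\omega_s|^{\frac52}\big)^{\frac45}d\mu
\le\lambda^2\,\|\nabla P_{\eps s/2}1_O\|_2^2 .
\end{align*}
By the energy identity, the integral of this over $s>0$ is at most $\lambda^2\mu(O)/\eps$. Since $\omega_s\ge\eta$ on $G_\eta$, we conclude by letting $\delta\to0$ and $\tau\to\infty$.
\end{proof}

\begin{proposition}\label{prop:N}
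Let $0<a<b$ and $u_\infty=0$. For every measurable set $G$, $0<\eta<1$ and $\lambda>0$,
\[
\lambda^2\mu\big(G_\eta\cap\{N_au>\lambda\}\big)\lesssim\eta^{-2}\int_G(S_bu)^2d\mu .
\]
\end{proposition}

\begin{proof}
By homogeneity we take $\lambda=2$. Let $\eps=\frac{b-a}{a+3}$ and $a'=(1+\eps)a$, so that $a'+3\eps=b$. Put $c=1+a'+\eps$, $Q_s=P_{a's}|u_s|^2$ and $\Sigma_s=P_{a's}|\nabla u_s|^2$.

It suffices to bound the measure of a finite disjoint union $E=\bigcup E_i\subset G_\eta$, with $\mu(E)<\infty$, such that $P_{at_i}|u_{t_i}|^2>4$ on $E_i$ for some $t_i>0$. Write $t_i=(1+\eps)s_i$. By Lemma \ref{lem:mink}, on $E_i$ we have
\[
1<\phi\big(P_{a's_i}|P_{\eps s_i}u_{s_i}|^2\big)\le P_{\eps s_i}\phi(Q_{s_i}).
\]
Let $h$ be as in Lemma \ref{lem:h}, and let $\tau>\max s_i$. Apply Lemma \ref{lem:chain} on $[s_i,\tau]$ with $\varphi=\phi$, $\psi$ the identity and $w_s=P_{\eps s}1_{E_i}$. Summing over $i$, and then using \eqref{eq:phi} and $\phi(q)\le q$, we get
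\[
\sum_i\int\phi(Q_{s_i})P_{\eps s_i}1_{E_i}\,d\mu\le\|u_\tau\|_2^2+\int_0^\tau\!\!\int\big(\Sigma h+c\sqrt\Sigma\,|\nabla h|\big)d\mu\,ds .
\]
This is obtained first for bounded solutions, and then for $u$ by approximation. The left hand side is at least $\mu(E)$, and $\|u_\tau\|_2\to0$ as $\tau\to\infty$. With $D:=\int_0^\infty\!\int\Sigma\sqrt h\,d\mu\,ds$, Cauchy-Schwarz and Lemma \ref{lem:h} give
\[
\mu(E)\le D+c\big(2D\mu(E)/\eps\big)^{1/2},\qquad\text{hence}\qquad\mu(E)\lesssim D .
\]
Finally, Lemma \ref{lem:basic}(iv) with $\rho=2$ gives $\sqrt{h_s}\le(P_{\eps s}1_{G_\eta})^{1/2}\le\eta^{-2}P_{3\eps s}1_G$. Therefore
\[
D\le\eta^{-2}\int_G\int_0^\infty P_{3\eps s}\Sigma_s\,ds\,d\mu=\eta^{-2}\int_G(S_bu)^2d\mu .\qedhere
\]
\end{proof}

\section{Boundary values and apertures}

For the rest of the paper, $P_t$ is the Ornstein-Uhlenbeck semigroup.

\begin{proof}[Proof of Theorem \ref{thm:local}]
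We first check that a set $G$ of positive measure is contained in $\bigcup_\eta G_\eta$, up to a null set. By Stein's theorem, $P_t1_G\to1$ almost everywhere on $G$ as $t\to0$. For fixed $t_0>0$, the function $g=P_{t_0}1_G$ is almost everywhere positive, by \eqref{eq:borell} with $r<0<q$. On $\{g>\kappa\}_{1/2}$ we have $P_{t_0+t}1_G\ge\kappa/2$ for all $t>0$. By Lemma \ref{lem:basic}(iii), the measure of the complement of this set tends to $0$ with $\kappa$. This proves the claim.

Applying it to $G=\{N_bu\le\lambda\}$, we obtain the first inclusion from Proposition \ref{prop:S}.

For the second inclusion, consider the oscillation
\[
\Omega u(x):=\inf_{\ell\in\mathcal H}\ \limsup_{s\to0}\big(P_{as}(|u_s-\ell|^2)(x)\big)^{1/2}.
\]
It is subadditive in $u$, it is bounded by $N_au$, and it vanishes exactly on $\mathcal C_a(u)$. For polynomials $f$ we have $\Omega f=0$. By density and Lemma \ref{lem:basic}(ii), the same holds almost everywhere for all $f\in L^2$. Hence, if $u^\delta_s:=u_{s+\delta}$, then $\Omega u\le N_a(u-u^\delta)$.

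Let $G=\{S_bu\le M\}$. By Proposition \ref{prop:N}, $\Omega u=0$ almost everywhere on each $G_\eta$, and so on $G$, as soon as we know that
\begin{equation}\label{eq:tozero}
\int_G\big(S_b(u-u^\delta)\big)^2d\gamma\to0\quad\text{as }\delta\to0 .
\end{equation}
Fix $s_0>0$. The times $s>s_0$ contribute at most $\|u_{s_0}-u_{s_0+\delta}\|_2^2$, which tends to $0$. For $s\le s_0$, Lemma \ref{lem:basic}(i) gives $P_{bs}|\nabla u_{s+\delta}|^2\le P_{b\sigma}|\nabla u_\sigma|^2$, where $\sigma=s+\delta/(1+b)$. So these times contribute at most $4\int_G\int_0^{s_0+\delta}P_{b\sigma}|\nabla u_\sigma|^2d\sigma\,d\gamma$. This is small with $s_0+\delta$, because $S_bu\le M$ on $G$. Thus \eqref{eq:tozero} holds.

The last inclusion holds because, for each $\delta>0$,
\[
\sup_{s\ge2\delta}P_{as}|u_s|^2\le(N_{2a}u^\delta)^2<\infty\quad\text{almost everywhere.}\qedhere
\]
\end{proof}

We now show that the aperture matters. Let $e_\kappa(x):=e^{\kappa x-\kappa^2/2}$ on $\R$, so that $P_se_\kappa=e_{\kappa e^{-s}}$.

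\begin{proposition}\label{prop:sharp}
If $p_a<p<2$, then $\|N_af\|_p$, $\|S_af\|_p+|\int f\,d\gamma|$ and $\|f\|_p$ are equivalent for $f\in L^2$, uniformly in $n$. If $0<p<p_a$, then, as $\kappa\to\infty$,
\[
\frac{\|N_ae_\kappa\|_p}{\|e_\kappa\|_p}\to\infty\qquad\text{and}\qquad\frac{\|S_ae_\kappa\|_p}{\|N_ae_\kappa\|_p}\to\infty .
\]
\end{proposition}

\begin{proof}
The first statement follows from Lemma \ref{lem:basic}(ii), Stein's theorem and Theorem \ref{thm:main}, used with apertures close to $a$.

For the second, write $z=e^{-s}$ and $x=\kappa\xi$. A computation gives
\[
P_{as}(P_se_\kappa)^2(x)=e^{2\kappa^2\Psi(z,\xi)},\qquad\Psi(z,\xi)=\tfrac12z^2+z^{1+a}\xi-z^{2+2a}.
\]
Hence $N_ae_\kappa=\max_{0\le z\le1}e^{\kappa^2\Psi}$ and $(S_ae_\kappa)^2=\kappa^2\int_0^1z\,e^{2\kappa^2\Psi}dz$. Moreover
\[
p\Psi(z,\xi)-\tfrac12\xi^2=\tfrac p2\big(z^2-(2-p)z^{2+2a}\big)-\tfrac12(\xi-pz^{1+a})^2 .
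\]
The condition $p<p_a$ means that $(2-p)(1+a)>1$. So this function has a unique maximum point $(z_0,\xi_0)$ on $[0,1]\times\R$, and $0<z_0<1$. Since $\|e_\kappa\|_p$ corresponds to $z=1$, the first limit follows.

By Laplace's method, any fixed neighbourhood of $\xi_0$ carries all but a vanishing proportion of $\|N_ae_\kappa\|_p^p$. If this neighbourhood is small, the maximum points of $\Psi(\cdot,\xi)$ stay near $z_0$, and are interior. By Taylor's formula, $\Psi(\cdot,\xi)$ is then within $O(\kappa^{-2})$ of its maximum on an interval of length $1/\kappa$. Thus $S_ae_\kappa\gtrsim\sqrt\kappa\,N_ae_\kappa$ on this neighbourhood, which gives the second limit.
\end{proof}

In particular $S_1$ is bounded on $L^p(\gamma)$ for $3/2<p<2$, and unbounded for $p<3/2$.

\section{Pointwise cones}

In this section $n<\infty$, and isoperimetry takes over the role of (H). Mehler's formula and H\"older's inequality give Wang's Harnack inequality \cite{wa}: for $q>1$,
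\begin{equation}\label{eq:harnack}
|P_rg(y)|\le\exp\Big(\frac{|x-y|^2}{4r(q-1)}\Big)\big(P_r|g|^q(x)\big)^{1/q}.
\end{equation}
Therefore $T_b^*$ is bounded on $L^p$ for every $p>1$, and $T_b^*f\lesssim N_af$ for all $a,b>0$, uniformly in $n$. If $J_k$ is the projection on the $k$-th chaos, Mehler's formula also gives, for all $n\le\infty$,
\begin{equation}\label{eq:bessel}
(e^{2r}-1)^{k/2}|\nabla^kP_rg(x)|=\sqrt{k!}\,\|J_kg_{r,x}\|_2\le\sqrt{k!}\,\big(P_r|g|^2(x)\big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:iso}
Let $k\ge1$ and $\beta>0$. If $g$ is $\mathcal H$-valued and $|g|\le1_E$, then
\[
r^{k/2}|\nabla^kP_rg(y)|\le C_{k,\beta}\,P_r1_{E+B(0,|x-y|+\beta\sqrt r)}(x).
\]
\end{lemma}

\begin{proof}
Let $A=\{z\;;\;e^{-r}y+\sigma_rz\in E\}$. We may assume that $\theta:=\gamma(A)>0$. Nelson's theorem with $q=1+1/\log(e/\theta)$ gives
\[
\|J_kg_{r,y}\|_2\le(q-1)^{-k/2}\theta^{1/q}\le e\,\theta\log^{k/2}(e/\theta).
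\]
Let $\Phi$ be the normal distribution function. By the Gaussian isoperimetric inequality \cite{bo1},
\[
\gamma\big(A+B(0,\beta/\sqrt2)\big)\ge\Phi\big(\Phi^{-1}(\theta)+\beta/\sqrt2\big)\ge c_{k,\beta}\,\theta\log^{k/2}(e/\theta).
\]
If $z\in A+B(0,\beta/\sqrt2)$, then $e^{-r}x+\sigma_rz\in E+B(0,|x-y|+\beta\sqrt r)$, because $\sigma_r\le\sqrt{2r}$. Now use \eqref{eq:bessel}.
\end{proof}

\begin{lemma}\label{lem:shell}
Let $O$ be open, $d=\operatorname{dist}(\cdot,O^c)\in[0,\infty]$, and $\beta>0$. Then
\[
\sum_{j\in\Z}\int\sup_{s\in I_j,\ 0<r\le s}1_{\{d\le\beta\sqrt s\}}\,P_r1_{\{d>2\beta\sqrt s\}}\,d\gamma\le C_\beta\,\gamma(O).
\]
\end{lemma}

\begin{proof}
We may assume that $O\ne\R^n$. Let $\zeta_j=\vartheta(d/(\beta2^{j/2}))$, where $\vartheta$ is $0$ on $[0,3/2]$, $1$ on $[2,\infty)$, and affine in between. The $j$-th integrand is at most
\[
\sup_{r\le2^{j+1}}|P_r\zeta_j-\zeta_j|\le\int_0^{2^{j+1}}|LP_r\zeta_j|\,dr .
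\]
As in \cite{le}, duality and \eqref{eq:bessel} give $\|LP_r\zeta_j\|_1\le(2r)^{-1/2}\|\nabla\zeta_j\|_1$. So the $j$-th term is at most $C_\beta\,\gamma(3/2\le d/(\beta2^{j/2})\le2)$. These shells are disjoint subsets of $O$.
\end{proof}

The next lemma is a variant of the tent space decomposition of \cite{cms}, in which open sets are not split into balls.

\begin{lemma}\label{lem:dec}
Let $0<\beta<b$ and $u_s=P_sf$. Put $O_m=\{T_b^*f>2^m\}$ and $d_m=\operatorname{dist}(\cdot,O_m^c)$, for $m\in\Z$. Then $u=\sum_mu^m$ pointwise, with $\sum_m|u^m|\le|u|$ and
\[
|u_s^m|\le2^{m+1}1_{\{d_m>(b-\beta)\sqrt s\}},\qquad\int_0^\infty\|\nabla u^m_s\|_2^2\,ds\le C_{b,\beta}\,4^m\gamma(O_m).
\]
\end{lemma}

\begin{proof}
The sets $O_m$ are open, and $|u_s(y)|\le2^m$ if $d_m(y)<b\sqrt s$. Let $\chi_m=\vartheta(d_m/\sqrt s)$, where now $\vartheta$ is $1$ on $[0,b-\beta]$, $0$ on $[b,\infty]$, and affine in between. Then $\chi_m$ increases to $1$ as $m\to\infty$, since $\gamma(O_m)\to0$, and $|u\chi_m|\le2^m$. So $u^m:=u\xi$, with $\xi=\chi_{m+1}-\chi_m$, has all the stated pointwise properties. The heat equation gives
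\[
\frac d{ds}\int u^2\xi^2d\gamma=-2\int|\nabla(u\xi)|^2d\gamma+2\int u^2\big(|\nabla\xi|^2+\xi\,\partial_s\xi\big)d\gamma .
\]
Here $\int u^2\xi^2d\gamma\le4^{m+1}\gamma(O_m)$, and $|u|\le2^{m+1}$ almost everywhere where the last integrand is non-zero. Moreover
\[
|\nabla\chi_m|^2+|\partial_s\chi_m|\le C_{b,\beta}\,s^{-1}1_{\{b-\beta\le d_m/\sqrt s\le b\}},
\]
and the integral of this in $s$ is at most a constant times $1_{O_m}$. The same holds for $\chi_{m+1}$. Integrating in $s$ gives the energy bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
\emph{Estimating $G_af$.} Choose $0<\eps\le1/2$ and $\beta>0$ with $a\sqrt{1+2\eps}\le b-4\beta$, and apply Lemma \ref{lem:dec}. Put
\[
g_s^m(x):=\sup\{|\nabla P_ru_s^m(y)|\;;\;\eps s\le r\le2\eps s,\ |y-x|<(b-4\beta)\sqrt s\},
\]
and $g^m:=(\int_0^\infty(g_s^m)^2ds)^{1/2}$. For every $s\in[\frac t{1+2\eps},\frac t{1+\eps}]$, we have $\nabla u_t=\sum_m\nabla P_{t-s}u^m_s$. Averaging over these $s$ and using Minkowski's inequality gives $G_af\lesssim\sum_mg^m$. Since $\sum_m2^m\gamma(O_m)\le2\|T_b^*f\|_1$, it is enough to show that $\|g^m\|_1\lesssim2^m\gamma(O_m)$.

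By (G) and \eqref{eq:harnack}, $g_s^m\lesssim(P^*|\nabla u_s^m|^{3/2})^{2/3}$. Stein's theorem and Lemma \ref{lem:dec} then give $\|g^m\|_2^2\lesssim4^m\gamma(O_m)$. By Cauchy-Schwarz, this controls the integral over $O_m$. By Lemma \ref{lem:iso},
\[
g^m\le\sum_j\sup_{s\in I_j}\sqrt s\,g_s^m\lesssim2^m\sum_j\sup_{s\in I_j,\ r\le s}P_r1_{\{d_m>2\beta\sqrt s\}},
\]
so Lemma \ref{lem:shell} controls the integral over $O_m^c$.

\emph{Estimating $T_a^*f$.} We may assume that $\int f\,d\gamma=0$ and $G_af\in L^1$. Since $T_a^*f\le\sup_s|u_s|+aG_af$, only the vertical maximal function has to be considered. Now let $O_m=\{G_af>2^m\}$, which is open, and $d_m=\operatorname{dist}(\cdot,O_m^c)$. Then
\[
\nabla u_s=\sum_mF^m_s,\qquad F_s^m:=1_{\{d_{m+1}<a\sqrt s\le d_m\}}\nabla u_s .
\]
Evaluating $G_af$ at a nearest point of $O_{m+1}^c$ shows that $\sqrt s\,|F_s^m|\le2^{m+1}$ and $\int_0^\infty|F_s^m|^2ds\le4^{m+1}1_{O_m}$. Since $-L=\nabla^*\nabla$, we have in $L^2$
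\[
u_{2t}=\sum_mw_t^m,\qquad w_t^m:=2\int_t^\infty P_s\nabla^*F_s^m\,ds .
\]
For finitely many disjoint sets $E_i\subset O_m$ and times $s_i$, Lemma \ref{lem:h} with $\eps=1$ gives
\[
\Big|\sum_i\int_{E_i}w^m_{s_i}\,d\gamma\Big|=2\Big|\int_0^\infty\!\!\int F^m\cdot\nabla h\,d\gamma\,ds\Big|\lesssim2^m\gamma(O_m).
\]
Hence $\int_{O_m}\sup_t|w_t^m|\,d\gamma\lesssim2^m\gamma(O_m)$. If $|g|\le1_{O_m^c}$, Lemma \ref{lem:iso} gives
\[
\Big|\int F_s^m\cdot\nabla P_sg\,d\gamma\Big|\lesssim\frac{2^m}s\int1_{\{d_m\ge a\sqrt s\}}P_s1_{\{d_m\le a\sqrt s/3\}}\,d\gamma .
\]
By duality, symmetry and Lemma \ref{lem:shell}, we get $\int_0^\infty\|1_{O_m^c}P_s\nabla^*F_s^m\|_1ds\lesssim2^m\gamma(O_m)$. Summing over $m$ completes the proof.
\end{proof}

\section{Riesz transforms}

Write $A=-L$. We use the standard facts $\nabla^kA=(A+k)\nabla^k$ and $\|\nabla^kg\|_2\le\|A^{k/2}g\|_2$. For a solution $u$, we define the solution $R_ku$ by $(R_ku)_s=e^{ks}\nabla^kA^{-k/2}u_s$. If $u_s=P_sf$, this is $P_sR_kf$.

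\begin{proof}[Proof of Theorem \ref{thm:riesz}(i)]
Let $v=R_ku$. By Theorem \ref{thm:main}, applied with intermediate apertures, it suffices to prove, for all $0<a<b$, that
\begin{equation}\label{eq:Rk}
\|S_av\|_p+|v_\infty|\lesssim\|S_bu\|_p+\|N_bu\|_p .
\end{equation}
We start from
\[
\nabla v_s=\frac{e^{ks}}{\Gamma(k/2)}\int_0^\infty t^{\frac k2-1}\nabla^{k+1}u_{s+t}\,dt .
\]
Given $s$ and $t$, let $T=(1+a)s+t$, $\sigma=T/(1+b)$ and $r=s+t-\sigma$. Then $r\gtrsim T$ and $as+r=b\sigma$. Since $\nabla u_{s+t}=e^{-r}P_r\nabla u_\sigma$, \eqref{eq:bessel} gives
\[
P_{as}|\nabla^{k+1}u_{s+t}|^2\lesssim T^{-k}F(T)^2,\qquad F(T)^2:=P_{b\sigma}|\nabla u_\sigma|^2,
\]
and $\int_0^\infty F(T)^2dT=(1+b)(S_bu)^2$. Let $s_0=1+1/b$. Substituting $t=s\tau$ and using Minkowski's inequality twice, we obtain the pointwise bound
\[
\Big(\int_0^{s_0}P_{as}|\nabla v_s|^2ds\Big)^{\frac12}\lesssim\int_0^\infty\frac{\tau^{\frac k2-1}\,d\tau}{(1+a+\tau)^{\frac{k+1}2}}\ S_bu\lesssim S_bu .
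\]
The part $s>s_0$ of $S_av$ has $L^2$ norm at most $\|v_{s_0}\|_2$, and $|v_\infty|\le\|v_{s_0}\|_2\lesssim\|u_{s_0}\|_2$. Finally, Nelson's theorem, and \eqref{eq:borell} with $q=3/4$ and $r=\min(p,1)/2$, give
\[
\|u_{s_0}\|_2^2\le\|u_{1/b}\|_{3/2}^2\le\big\|P_1|u_{1/b}|^2\big\|_{p/2}\le\|N_bu\|_p^2 .
\]
This proves \eqref{eq:Rk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz}(ii)]
Let $v=R_1u$ and $w_s=e^{-s}v_s$. Then
\[
\nabla u_s=(A+1)^{1/2}w_s=\pi^{-1/2}\int_0^\infty t^{-1/2}(A+1)w_{s+t}\,dt .
\]
Put $H(\sigma)^2=P_{a\sigma}|(A+1)w_\sigma|^2$. By Jensen's inequality, $P_{as}|(A+1)w_{s+t}|^2\le H(s+\frac t{1+a})^2$. Arguing as above, with $\int_0^\infty\tau^{-1/2}(1+\tau)^{-1}d\tau<\infty$, we get
\[
(S_au)^2\lesssim\int_0^\infty\sigma H(\sigma)^2d\sigma\lesssim(N_av)^2+V^2,\qquad V^2:=\int_0^\infty\sigma P_{a\sigma}|Av_\sigma|^2d\sigma .
\]
By Theorem \ref{thm:main} it remains to show that $\|V\|_p\lesssim\|S_bv\|_p$ for $a<b$. As in the proof of Theorem \ref{thm:general}, this follows from
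\begin{equation}\label{eq:V}
\int_{G_{1/2}}V^2d\gamma\lesssim\int_G(S_bv)^2d\gamma\qquad\text{for all measurable }G .
\end{equation}

We use Gaussian rotations, as in \cite{pi}. Let $X$ and $Z$ be independent with law $\gamma$. Then so are $Y=e^{-t}X+\sigma_tZ$ and $Z'=\sigma_tX-e^{-t}Z$, and $X=e^{-t}Y+\sigma_tZ'$. For polynomials $g$, differentiating Mehler's formula gives
\[
AP_tg(X)=(e^{2t}-1)^{-1/2}\,\E[\nabla g(Y)\cdot Z'\mid X].
\]
Let $0\le W\le1$ and $\rho>1$. We use Jensen's inequality, and then H\"older's inequality conditionally on $Y$, together with the equivalence of Gaussian moments. This gives
\[
t\int|AP_tg|^2W\,d\gamma\le\E\big[|\nabla g(Y)\cdot Z'|^2W(X)\big]\le C_\rho\int|\nabla g|^2(P_tW)^{1/\rho}d\gamma .
\]
The inequality between the extreme terms extends by density to the form domain.

Choose $\eps>0$ and $\rho>1$ with $(2\rho-1)(a+a\eps+\eps)\le b$. Take $\sigma=(1+\eps)s$, $t=\eps s$, $g=v_s$ and $W=P_{a\sigma}1_{G_{1/2}}$. By Lemma \ref{lem:basic}(iv), $(P_tW)^{1/\rho}\le4P_{bs}1_G$. Integrating in $s$ and using symmetry gives \eqref{eq:V}.
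\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz}(iii)]
By the spectral theorem, $R_kf$ is a constant multiple of the $L^2$ limit, as $\delta\to0$, of $\int_\delta^{1/\delta}s^{k/2}\nabla^kAP_su_s\,ds$. Apply Lemma \ref{lem:dec} with $\beta=b/4$, and set
\[
\Pi^m:=\int_\delta^{1/\delta}s^{k/2}\nabla^kAP_su^m_s\,ds .
\]
It suffices to show that $\|\Pi^m\|_1\lesssim2^m\gamma(O_m)$, uniformly in $\delta$. The spectral theorem also gives
\[
\|\Pi^m\|_2^2\le\Big\|\int_\delta^{1/\delta}(sA)^{\frac{k+1}2}P_s\big(\sqrt{sA}\,u_s^m\big)\frac{ds}s\Big\|_2^2\lesssim\int_0^\infty\|\nabla u_s^m\|_2^2\,ds\lesssim4^m\gamma(O_m),
\]
which controls the integral over $O_m$.

Now let $g$ be tensor valued with $|g|\le1_{O_m^c}$, and put $W=\nabla^kP_{s/2}u_s^m$. Then
\[
\int g\cdot\nabla^kAP_su^m_s\,d\gamma=e^{-ks/2}\int\big(\nabla P_{s/2}g\cdot\nabla W+kP_{s/2}g\cdot W\big)d\gamma .
\]
We bound $\nabla P_{s/2}g$, $W$ and $\nabla W$ by Lemma \ref{lem:iso}, and use $se^{-ks/2}\lesssim1$. By duality,
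\[
s^{k/2}\|1_{O_m^c}\nabla^kAP_su_s^m\|_1\lesssim\frac{2^m}s\int P_{s/2}1_{\{d_m\le\beta\sqrt s\}}\;P_{s/2}1_{\{d_m>2\beta\sqrt s\}}\,d\gamma .
\]
By symmetry and Lemma \ref{lem:shell}, the integral of this in $s$ is $\lesssim2^m\gamma(O_m)$.
\end{proof}

\begin{remark}\label{rem:portal}
Part (iii) fails for admissible cones, even for $n=1$. In our normalisation, the maximal function of \cite{po} is dominated, for some $K>0$, by
\[
Tf(x)=\sup\{|P_{t^2}f(y)|\;;\;|y-x|<Kt,\ t<K\min(1,1/|x|)\}.
\]
For $(y,t)$ in this cone,
\[
P_{t^2}e_\kappa(y)\,e^{-x^2/2}\le\exp\big(-\tfrac12(x-\kappa e^{-t^2})^2+K\kappa t\big).
\]
If $|x|\ge\frac12\kappa e^{-K^2}$, then $t=O(1/\kappa)$, and this is $O(e^{-(x-\kappa)^2/4})$. Otherwise it is $O(e^{-c\kappa^2})$ for some $c>0$. So $\|Te_\kappa\|_1$ stays bounded as $\kappa\to\infty$, while $\|R_1e_\kappa\|_1\ge\int R_1e_\kappa\,d\gamma=\kappa$. Both norms are continuous on $L^2$, so the same happens for test functions. By \cite[Theorem 1.1]{mnp}, the quadratic norm of \cite{po} is controlled by a maximal norm of this kind. Hence \cite[Theorem 6.1]{po} does not hold as stated.
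\end{remark}

\end{document}
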